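\documentclass[10pt,abstract=true]{scrartcl}
\setkomafont{disposition}{\normalfont\rmfamily\bfseries}
\setkomafont{section}{\large}
\setkomafont{subsection}{\normalsize}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=2pt, itemsep=1pt, parsep=0pt}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Div{div}
\newcommand\cO{\mathcal O}
\newcommand\red{\mathrm{red}}

\title{\Large A short proof of effective nonvanishing\\for regular $K$-trivial surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

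\begin{document}
\maketitle
\begin{abstract}
  Chen, Wang and Zhang showed that $60K_X\sim0$ whenever $X$ is a regular projective surface in characteristic $p>0$ with $K_X\equiv0$.
  They also gave finer bounds, depending on $p$, on geometric normality and on the Albanese morphism.
  We give a short proof of all these bounds.

  The proof uses adjunction on the Frobenius base change, one purely inseparable cover, and a parity argument for $p\ge7$.
  It does not need the classification of del Pezzo surfaces over imperfect fields, the structure of the Albanese fibration, or the geometric integrality theorem of Wang and Zhang.
\end{abstract}
\tableofcontents

\section{Introduction}
A projective variety $X$ with mild singularities is called \emph{$K$-trivial} if $K_X\equiv0$.
One expects $K_X$ to be torsion, with order bounded in terms of $\dim X$.
For smooth surfaces, the Enriques classification gives $4K_X\sim0$ or $6K_X\sim0$ \cite{Mum69,BM77,BM76}.

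Over an imperfect field, a regular surface can become non-normal, or even non-reduced, after base change, so the classification does not apply.
Tanaka proved that $K_X$ is still torsion \cite{Tan20}.
Its order was recently bounded by Chen, Wang and Zhang \cite[Theorem~1.1]{CWZ26}.
The purpose of this paper is to give a simpler proof of their theorem, which reads as follows.

\begin{theorem}[{Propositions~\ref{prop:geometric} and~\ref{prop:bounds}}]\label{thm:main}
  Let $k$ be a field of characteristic $p>0$, and let $X$ be a regular projective $k$-surface such that $H^0(X,\cO_X)=k$ and $K_X\equiv0$.
  \begin{itemize}
    \item[\textup{(A)}] For geometrically normal $X$, we have $12K_X\sim0$.
    \item[\textup{(B)}] For geometrically non-normal $X$ with nontrivial Albanese morphism, either $p=2$ and $12K_X\sim0$, or $p=3$ and $6K_X\sim0$.
    \item[\textup{(C)}] For geometrically non-normal $X$ with trivial Albanese morphism, we have
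      \[
        4K_X\sim0\ \text{ if }p=2,\qquad pK_X\sim0\ \text{ if }p\in\{3,5\},\qquad K_X\sim0\ \text{ if }p\ge7.
      \]
  \end{itemize}
\end{theorem}

The proof gives the uniform bound in the following form.

\begin{corollary}\label{cor:six}
  For $X$ as in Theorem~\ref{thm:main}, we have $\ord(K_X)\le6$. In particular, $60K_X\sim0$.
\end{corollary}

The proof in \cite{CWZ26} treats (B) and (C) by different methods.
Case (B) uses abundance and a second fibration.
Case (C) uses classification and torsion results for del Pezzo surfaces (among them \cite{PW22,BT22}), Ejiri's positivity theorem, and the Gauss map of a foliation.
For $p\ge7$, a twisted $\mu_p$-cover reduces the problem to the main theorem of \cite{WZ26}.
We use none of these.
Our inputs are the classification of smooth surfaces, resolution and the minimal model program for surfaces, and the base-change formula for the canonical divisor.

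The paper \cite{CWZ26} contains more than Theorem~\ref{thm:main}.
It describes the Albanese fibration, treats all numerically trivial line bundles in Case (C), and shows by examples that $60$ is optimal.
We do not reprove these further results.

\subsection*{Line bundles trivial on an ample divisor}
The following statement replaces the theory of del Pezzo surfaces in our argument.

\begin{theorem}[{Subsection~\ref{sec:auxiliary}}]\label{thm:ample}
  Let $Z$ be a regular projective surface over a field of characteristic $p>0$.
  Assume that $-K_Z$ is numerically equivalent to a sum of $r\ge1$ ample Cartier divisors.
  Let $L$ be a numerically trivial line bundle whose restriction to some effective ample divisor $\Gamma$ is trivial.
  Then $\ord(L)$ is a power of $p$, and $\ord(L)\le4-r$.
\end{theorem}

Its proof uses Ekedahl's inseparable covers \cite{Eke88} together with rational curves, as in \cite[\S II.6]{Kol96}.
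Such covers of degree $p$ have been applied to del Pezzo surfaces in \cite{Mad16}, \cite{Tan26} and \cite[Lemma~5.2]{CWZ26}; the last of these also restricts $L$ to an anticanonical curve.
We take a single cover, of degree $p^e$, attached to the obstruction to lifting a trivialization of $L|_\Gamma$.

\subsection*{Strategy of the proof}
Section~\ref{sec:geometric} works over $\bar k$.
It proves (A) essentially as in \cite[\S3]{CWZ26}.
The same argument shows that $p\le3$ in Case (B), and that $\ord(K_X)$ is a power of $p$ in Case (C).
After this, the two cases are treated together.

As in \cite{WZ26,CWZ26}, we pass to the normalized Frobenius base change $X_1$ and run the minimal model program on its minimal resolution $S$.
The pullback of $K_X$ to $S$ has the form $K_S+\Delta$ with $\Delta>0$.
Our main observation is that adjunction on a single component $\Gamma$ of $\Delta$ controls this class, whatever the outcome of the program.
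In the del Pezzo case the class is trivial on $\Gamma$, and Theorem~\ref{thm:ample} applies.
In the ruled case it is trivial on $\Gamma$ unless $\Gamma$ is a section of coefficient two, and then we compare adjunction on $S$ with adjunction on $X$.
This comparison goes back to \cite[\S1.1]{Tan20}.
Restriction to $\Gamma$ is used for Case (B) in \cite[Proposition~4.5]{CWZ26}; here it needs no structure theory and covers Case (C) as well (Section~\ref{sec:torsion}).

Returning from $X_1$ to $X$ costs a factor $p$.
A logarithmic derivative shows that this loss can occur only if the divisor $C$ in the base-change formula moves (Lemma~\ref{lem:frobenius}).
Section~\ref{sec:large} shows that $C$ does not move when $p\ge7$.

\paragraph{AI Statement}
The arguments and the text of this paper were produced by an AI model.

\section{Preliminary}
\subsection{Notation and conventions}
\begin{itemize}
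  \item The field $k$ has characteristic $p>0$. Varieties, curves and surfaces are integral. We write $K(X)$ for the function field and $X^\nu$ for the normalization.
  \item Degrees, intersection numbers and dimensions of cohomology groups are taken over the ground field. For a projective curve $\Gamma$, we put $h^0(\Gamma):=h^0(\Gamma,\cO_\Gamma)$.
  \item We write $\ord(L)$ for the order of $L$ in the Picard group. The number $1$ counts as a power of $p$.
  \item By its universal property, the Albanese morphism of $X$ is \emph{nontrivial} exactly when $X$ has a nonconstant morphism to a torsor under an abelian variety. By Weil restriction, this condition is unchanged by separable algebraic extensions of $k$.
\end{itemize}

\subsection{Some basic results}
On a projective variety, a numerically trivial line bundle with a nonzero section is trivial.
For a normal projective variety, pullback on Picard groups is injective under extensions of the ground field and under resolutions.
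We use these facts without comment.

\begin{lemma}\label{lem:curve}
  Let $\Gamma$ be a projective Gorenstein curve.
  Then $h^0(\Gamma)$ divides the degree of every line bundle on $\Gamma$, and $\deg\omega_\Gamma\ge-2h^0(\Gamma)$. Moreover:
  \begin{enumerate}[label=\textup{(\arabic*)}]
    \item If $\deg\omega_\Gamma<0$, then $\deg\omega_\Gamma=-2h^0(\Gamma)$, and every line bundle of degree zero is trivial.
    \item If $\deg\omega_\Gamma=0$, then $\omega_\Gamma$ is trivial.
  \end{enumerate}
\end{lemma}
\begin{proof}
  All cohomology groups are vector spaces over the field $H^0(\Gamma,\cO_\Gamma)$.
  The first assertions therefore follow from $\deg L=\chi(L)-\chi(\cO_\Gamma)$ and $\deg\omega_\Gamma=-2\chi(\cO_\Gamma)$.
  In (1) we get $H^1(\cO_\Gamma)=0$, and $\chi(L)>0$ when $\deg L=0$.
  In (2) we get $h^0(\omega_\Gamma)=h^1(\cO_\Gamma)=h^0(\Gamma)>0$.
\end{proof}

\subsection{Canonical divisors under base change}
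\begin{theorem}[{\cite[Theorem~4.2]{Tan18a}, \cite[Theorem~1.1]{PW22}, \cite[Theorem~1.1]{JW21}, \cite[Theorem~3.16]{Tan21}}]\label{thm:base-change}
  Let $X$ be a normal projective variety with $H^0(X,\cO_X)=k$, let $\ell\in\{k^{1/p},\bar k\}$, and let $\phi\colon Y:=(X_\ell)^\nu_\red\to X$ be the natural morphism.
  Then $H^0(Y,\cO_Y)=\ell$, and
  \[
    K_Y+(p-1)C\sim\phi^*K_X
  \]
  for an effective Weil divisor $C$, which is zero exactly when $X$ is geometrically normal.
\end{theorem}

\begin{construction}[The geometric model]\label{cons:geometric}
  Let $T$ be a projective Gorenstein surface over $k$, and put $k':=H^0(T^\nu,\cO_{T^\nu})$.
  Let $W$ be the minimal resolution of $(T^\nu\times_{k'}\bar k)^\nu_\red$, with its natural morphism $\psi\colon W\to T$.
  The conductor formula for $T^\nu\to T$, Theorem~\ref{thm:base-change} and the negativity lemma give
  \[
    K_W+\Delta_W\sim\psi^*K_T
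  \]
  for an effective integral divisor $\Delta_W$.
  If $T$ is normal, the part of $\Delta_W$ not contracted by $\psi$ is the strict transform of $(p-1)C$.
  If $K_W$ is not pseudo-effective, then by \cite{Mum69} either $W\simeq\mathbb P^2$, or $W$ has a fibration over a smooth curve with general fiber $\mathbb P^1$.
\end{construction}

For $\ell=k^{1/p}$ we need an explicit choice of $C$.
Assume that $k$ is the separable closure of a finitely generated field.
Put $k_1:=k^{1/p}$ and $X_1:=(X_{k_1})^\nu_\red$.
Then $\phi\colon X_1\to X$ is finite, $K(X_1)=K(X)k_1$, and $K(X_1)^p\subset K(X)$.
In this case Theorem~\ref{thm:base-change} comes, after spreading out, from the formula
\[
  K_{X_1}\sim\phi^*K_X+(p-1)\,c_1(\Omega_{X_1/X}^\vee)
\]
for finite morphisms of height one between normal varieties (\cite[Corollary~3.4]{Eke87}, \cite[Proposition~2.10]{PW22}).

Choose $a_1,\dots,a_m\in k_1$ forming a $p$-basis of $K(X_1)$ over $K(X)$.
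The derivations $\partial_i:=\partial/\partial a_i$ commute, satisfy $\partial_i^p=0$, and have common kernel $K(X)$.
The sheaf $\Omega_{X_1/X}$ modulo torsion is locally free in codimension one.
By the formula above, we may take $C$ to be the zero divisor of the section $da_1\wedge\dots\wedge da_m$ of its determinant.
We say that $C$ \emph{moves} if $H^0(X_1,\cO_{X_1}(C))\ne k_1$.

Part (4) of the next lemma uses logarithmic derivatives as in Samuel's $p$-radical descent \cite{Sam64}.
Compare \cite[Theorem~1.1]{JW21}, where the movable part of $C$ detects geometric non-reducedness.

\begin{lemma}\label{lem:frobenius}
  With this notation, the following hold.
  \begin{enumerate}[label=\textup{(\arabic*)}]
    \item Let $\Gamma_1\subset X_1$ be a prime divisor with image $\Gamma_0$. Then $\phi^*\Gamma_0=\alpha\Gamma_1$ with $\alpha\in\{1,p\}$. In particular, $p\Gamma_1$ is Cartier if $X$ is regular.
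    \item The kernel of $\phi^*\colon\Pic(X)\to\Pic(X_1)$ is killed by $p$.
    \item We have $\partial_i(\cO_{X_1})\subset\cO_{X_1}(C)$ for all $i$. At each generic point of $C$, some $\partial_i$ does not preserve the local ring of $X_1$.
    \item If $C$ does not move, then $\phi^*\colon\Pic(X)\to\Pic(X_1)$ is injective.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The morphism $\phi$ is a homeomorphism, and the $p$-th power of a uniformizer at $\Gamma_1$ lies in $K(X)$.

  (2) If $\phi^*D=\Div(s)$, then $s^p\in K(X)$ has divisor $pD$.

  (3) We have $du=\sum_i\partial_i(u)\,da_i$ for every local function $u$, so the inclusion is Cramer's rule.
  If all the $\partial_i$ preserve the local ring at a point of codimension one, then the $da_i$ generate $\Omega_{X_1/X}$ modulo torsion there, and the point does not lie on $C$.

  (4) Let $D$ be a Cartier divisor on $X$ with $\phi^*D=\Div(s)$.
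  Locally $s=ug$, where $u$ is a unit on $X_1$ and $g\in K(X)$, so $\partial_i(s)/s=\partial_i(u)/u$.
  By (3), both $\partial_i(s)/s$ and $\partial_i(k_1)$ lie in $H^0(X_1,\cO_{X_1}(C))=k_1$.
  Hence the commuting nilpotent operators $\partial_i$ preserve the group $k_1s$, and they kill a common nonzero element $s'$ of it.
  Then $s'\in K(X)$ and $D=\Div(s')$.
\end{proof}

\subsection{Minimal model program}
\begin{theorem}[{\cite[Theorems~1.1 and~4.4]{Tan18b}, \cite[Theorem~27.1]{Lip69}}]\label{thm:mmp}
  Let $S$ be a regular projective surface such that $K_S$ is not pseudo-effective.
  Then there is a birational morphism $\epsilon\colon S\to Z$ to a regular projective surface of one of the following types.
  \begin{itemize}
    \item \textup{(Del Pezzo case)} The divisor $-K_Z$ is ample and $\rho(Z)=1$.
    \item \textup{(Ruled case)} There is a morphism $g\colon Z\to B$ onto a regular projective curve such that $g_*\cO_Z=\cO_B$, $-K_Z$ is $g$-ample, and $\rho(Z/B)=1$.
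  \end{itemize}
  Every numerically trivial line bundle on $S$ is a pullback from $Z$, and in the ruled case it is a pullback from $B$.
\end{theorem}

\section{The geometrically normal case and the Albanese morphism}\label{sec:geometric}
\begin{proposition}\label{prop:geometric}
  Let $X$ be as in Theorem~\ref{thm:main}.
  In Case \textup{(A)}, we have $4K_X\sim0$ or $6K_X\sim0$.
  In Case \textup{(B)}, we have $p\le3$.
  In Case \textup{(C)}, $\ord(K_X)$ is a power of $p$.
\end{proposition}
\begin{proof}
  We may assume that $k$ is separably closed.
  Let $\psi\colon W\to X$ be as in Construction~\ref{cons:geometric}, so that $K_W+\Delta_W\equiv0$.
  If $\Delta_W=0$, then $X$ is geometrically normal and $K_W\equiv0$.
  By \cite{BM77,BM76}, we have $4K_W\sim0$ or $6K_W\sim0$, and the same follows for $K_X$.
  If $\Delta_W\ne0$, then $K_W$ is not pseudo-effective, and there are two possibilities.

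  \smallskip\noindent\textbf{Case 1: $W$ is rational.}
  Every morphism from $W$ to an abelian variety is constant, so we are in Case (A) or (C).
  Moreover $\psi^*K_X\sim0$, since numerical and linear equivalence agree on $W$.
  In Case (A), this gives $K_X\sim0$.
  In Case (C), write $\psi^*K_X=\Div(s)$.
  Since $K(W)=K(X)\bar k$ is purely inseparable over $K(X)$, we have $s^q\in K(X)$ for some power $q$ of $p$.
  Thus $qK_X\sim0$.

  \smallskip\noindent\textbf{Case 2: $W$ is ruled over a curve $B$ of positive genus.}
  Choose a finite extension $\ell/k$ and a model $B_0$ of $B$ over $\ell$ such that $K(B_0)\subset K(X)\ell$.
  Let $q$ be a power of $p$ with $\ell^q\subset k$, and let $B'$ be the base change of $B_0$ along $\ell\to k$, $a\mapsto a^q$.
  Then $B'$ is a smooth $k$-curve of positive genus with function field $k\,K(B_0)^q\subset K(X)$.

  The resulting dominant rational map $X\dashrightarrow B'$ is a morphism.
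  Indeed, as $X$ is regular, it is resolved by blowing up closed points, and the exceptional projective lines map to points of $B'$.
  Hence the Albanese morphism of $X$ is nontrivial.
  Moreover, the composites $W\to X\to B'$ and $W\to B\to B'$ agree, so $\psi$ contracts no curve dominating $B$.

  The divisor $\Delta_W$ has degree two on a general fiber of $W\to B$.
  It therefore has a horizontal component of coefficient at most two, and this component is not contracted by $\psi$.
  Thus $C\ne0$ and $p-1\le2$.
  So we are in Case (B), and $p\le3$.
\end{proof}

\section{Torsion bounds after one Frobenius base change}\label{sec:torsion}
\subsection{Auxiliary results}\label{sec:auxiliary}
We start with a standard bound on the index; compare \cite[Theorem~1.3]{Tan26}.

\begin{lemma}\label{lem:length}
  Let $T$ be a projective Gorenstein surface.
  If $-K_T$ is numerically equivalent to a sum of $r\ge1$ ample Cartier divisors, then $r\le3$.
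\end{lemma}
\begin{proof}
  In Construction~\ref{cons:geometric}, the divisor $K_W$ is not pseudo-effective.
  Let $R\subset W$ be a general line if $W\simeq\mathbb P^2$, and a general fiber of a ruling otherwise.
  Then $R$ is nef and is not contracted by $\psi$.
  Hence $r\le-\psi^*K_T\cdot R\le-K_W\cdot R\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
  Put $M:=L(-\Gamma)\subset L$, so that $M^{-1}$ is ample.
  Fix a trivializing section $\sigma$ of $L|_\Gamma$, and lift it to sections $\sigma_i$ of $L$ on an affine open cover $\{U_i\}$ of $Z$.
  The differences $\xi_{ij}:=\sigma_i-\sigma_j$ form a cocycle with values in $M$.
  By Serre duality and Serre vanishing, $H^1(Z,M^q)=0$ for $q\gg0$.
  So there is a smallest power $q$ of $p$ for which we can write
  \[
    \xi_{ij}^q=h_i-h_j,\qquad h_i\in H^0(U_i,M^q).
  \]
  The sections $\sigma_i^q-h_i$ glue to a section of $L^q$ that restricts to $\sigma^q$ on $\Gamma$.
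  Thus $L^q$ is trivial, and it remains to show that $q\le4-r$.

  Let $\pi\colon P\to Z$ be the $\mathbb A^1$-bundle obtained by gluing the total spaces of the $M|_{U_i}$ so that their tautological sections $w_i$ of $\pi^*M$ satisfy $w_i-w_j=\xi_{ij}$.
  Then $\omega_{P/Z}\simeq\pi^*M^{-1}$.
  The sections $w_i^q-h_i$ glue to a section of $\pi^*M^q$.
  Its zero scheme $T$ is Gorenstein, and is finite and flat over $Z$. Adjunction gives
  \begin{equation}\label{eq:cover}
    \omega_T\simeq\pi^*(\omega_Z\otimes M^{q-1})|_T.
  \end{equation}

  We claim that $T$ is integral.
  By flatness, it is enough to check this over the generic point of $Z$.
  So the claim can fail only if $q>1$ and some $h_i$ is the $p$-th power of a rational section of $M^{q/p}$.
  In that case every $h_j=h_i-\xi_{ij}^q$ is such a power, say $h_j=g_j^p$, and $g_j$ is regular on $U_j$ because $Z$ is normal.
  Then $\xi_{ij}^{q/p}=g_i-g_j$ for all $i,j$, contrary to the minimality of $q$.

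  By \eqref{eq:cover}, $-K_T$ is numerically equivalent to a sum of $r+q-1$ ample Cartier divisors.
  Lemma~\ref{lem:length} gives $r+q-1\le3$.
\end{proof}

\subsection{The boundary on the minimal resolution}\label{sec:setup}
From now on, $X$ is as in Theorem~\ref{thm:main} and is geometrically non-normal.
We make no assumption on its Albanese morphism.
These hypotheses and $\ord(K_X)$ are preserved when we descend $X$ to a finitely generated subfield of $k$ and then pass to its separable closure.
We may therefore use $\phi\colon X_1\to X$, $C>0$ and $\partial_i$ as in Lemma~\ref{lem:frobenius}.
By part (1) of that lemma, $pD$ is Cartier for every Weil divisor $D$ on $X_1$.

Let $\mu\colon S\to X_1$ be the minimal resolution, viewed over $k_1=H^0(S,\cO_S)$.
Since $K_S$ is $\mu$-nef, we have $\mu^*K_{X_1}=K_S+\Xi$ for an effective $\mu$-exceptional $\mathbb Q$-divisor $\Xi$.
Put
\[
  \lambda:=\phi\circ\mu,\qquad \Delta:=\Xi+(p-1)\mu^*C,\qquad L:=\lambda^*\omega_X,\qquad n:=\ord(L).
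\]
As $K_{X_1}+(p-1)C\sim\phi^*K_X$ is Cartier, $\Delta$ is a nonzero effective integral divisor, and
\begin{equation}\label{eq:adjoint}
  L\simeq\cO_S(K_S+\Delta)\equiv0.
\end{equation}
The components of $\Delta$ that are not $\mu$-exceptional have coefficients divisible by $p-1$.

For a curve $\Gamma\subset S$ that is not $\mu$-exceptional, we put $\Gamma^*:=\mu^*\mu_*\Gamma$.
Then $p\Gamma^*$ is an integral divisor.
The $\mathbb Q$-divisor $\Gamma^*-\Gamma$ is effective, and it contains every $\mu$-exceptional curve that meets $\Gamma$.

If $C$ moves, take $u\in H^0(X_1,\cO_{X_1}(C))\setminus k_1$.
The zero divisors of the functions $u-a$, for $a\in k_1$, are nonzero, and no two of them share a component.
Replacing $C$ by $C+\Div(u-a)$ in the definition of $\Delta$, we obtain the following.
\begin{itemize}
  \item[$(*)$] If $C$ moves, there are infinitely many non-exceptional curves $G\subset S$ such that $\mu^*C$ is $\mathbb Q$-linearly equivalent to a $\mathbb Q$-divisor $\ge G^*$, and $\Delta$ is linearly equivalent to an integral divisor $\Delta'\ge(p-1)G$.
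\end{itemize}
By \eqref{eq:adjoint}, $K_S$ is not pseudo-effective.
We fix $\epsilon\colon S\to Z$ as in Theorem~\ref{thm:mmp}.

\subsection{The del Pezzo case}
\begin{proposition}\label{prop:del-pezzo}
  In the del Pezzo case, $n$ is a power of $p$ and $n\le3$.
  If moreover $C$ moves, then $p\le3$ and $n\le2$.
\end{proposition}
\begin{proof}
  Write $\epsilon_*\Delta=\Gamma_1+\dots+\Gamma_r$ as a sum of curves, with repetitions allowed.
  Then $L\simeq\epsilon^*L_Z$ for $L_Z:=\cO_Z(K_Z+\epsilon_*\Delta)\equiv0$.
  We have $r\ge1$ because $-K_Z$ is ample, and each $\Gamma_i$ is ample because $\rho(Z)=1$.

  If $r=1$, then $L_Z|_{\Gamma_1}\simeq\omega_{\Gamma_1}$.
  If $r\ge2$, then $\deg\omega_{\Gamma_1}=-(\Gamma_2+\dots+\Gamma_r)\cdot\Gamma_1<0$.
  In both cases $L_Z|_{\Gamma_1}$ is trivial by Lemma~\ref{lem:curve}.
  Theorem~\ref{thm:ample} now gives the first assertion.

  If $C$ moves, choose $G$ in $(*)$ not contracted by $\epsilon$.
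  Then $-K_Z\equiv\epsilon_*\Delta'$, which is a sum of at least $p-1$ ample divisors.
  Lemma~\ref{lem:length} gives $p\le3$, and Theorem~\ref{thm:ample} gives $n\le5-p$.
  As $n$ is a power of $p$, it follows that $n\le2$.
\end{proof}

\subsection{The ruled case}
Put $f:=g\circ\epsilon\colon S\to B$, and let $F$ be its generic fiber.
By Lemma~\ref{lem:curve} and \eqref{eq:adjoint},
\begin{equation}\label{eq:degree-two}
  \deg_{K(B)}\Delta|_F=-\deg_{K(B)}\omega_F=2.
\end{equation}

\begin{proposition}\label{prop:ruled}
  In the ruled case, either $n\le2$, or $p=2$ and $n=3$.
\end{proposition}
\begin{proof}
  Let $\Gamma$ be a horizontal component of $\Delta$.
  Denote its coefficient by $c$ and its degree over $B$ by $d$, so that $cd\le2$ by \eqref{eq:degree-two}.
  Since $L$ is a pullback from $B$, taking norms along $\Gamma\to B$ shows that
  \begin{equation}\label{eq:norm}
    L^j|_\Gamma\simeq\cO_\Gamma\quad\Longrightarrow\quad n\mid dj.
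  \end{equation}
  We may therefore assume that $L|_\Gamma$ is nontrivial.

  \smallskip\noindent\textbf{Step 1: Adjunction on $S$ and on $X$.}
  Since $L|_\Gamma$ is nontrivial, $\Gamma_0:=\lambda(\Gamma)$ is a curve and $\omega_X|_{\Gamma_0}$ is nontrivial.
  Lemma~\ref{lem:curve}(1) gives $\deg\omega_\Gamma\ge0$ and $\Gamma_0^2=\deg\omega_{\Gamma_0}\ge0$.
  We have $\lambda^*\Gamma_0=\alpha\Gamma^*$ with $\alpha\in\{1,p\}$.
  By the projection formula, $\Gamma^*\cdot\Gamma$ is a positive multiple of $\Gamma_0^2$.
  Now \eqref{eq:adjoint} gives
  \[
    0=\deg\omega_\Gamma+(c-1)\,\Gamma^*\cdot\Gamma+(\Gamma^*-\Gamma)\cdot\Gamma+(\Delta-c\Gamma^*)\cdot\Gamma.
  \]
  The $\mathbb Q$-divisors $\Gamma^*-\Gamma$ and $\Delta-c\Gamma^*$ are effective and do not contain $\Gamma$.
  So all four terms are nonnegative, and hence zero.
  It follows that $\omega_\Gamma$ is trivial, that no $\mu$-exceptional curve meets $\Gamma$, and that $\Delta=c\Gamma$ near $\Gamma$.

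  Put $N:=\cO_S(\Gamma)|_\Gamma$. Then $L|_\Gamma\simeq N^{c-1}$.
  As this is nontrivial, we have $c=2$. Consequently,
  \[
    d=1,\qquad p\le3,\qquad \Gamma_0^2=0,\qquad L|_\Gamma\simeq N.
  \]
  By Lemma~\ref{lem:curve}(2), the sheaf $\omega_{\Gamma_0}\simeq\omega_X(\Gamma_0)|_{\Gamma_0}$ is trivial.
  Its pullback to $\Gamma$ is $N^{1+\alpha}$, so $N^{1+\alpha}\simeq\cO_\Gamma$.
  If $p=2$, then \eqref{eq:norm} gives $n\le3$, and we are done.

  \smallskip\noindent\textbf{Step 2: The case $p=3$.}
  Here $N^4\simeq\cO_\Gamma$, and by \eqref{eq:norm} it suffices to prove $N^2\simeq\cO_\Gamma$.
  Since $d=1$, we have $\Gamma\simeq B$. Thus $\Gamma$ is regular and $H^0(\Gamma,\cO_\Gamma)=k_1$.

  Suppose that $\Gamma$ is not smooth over $k_1$.
  By Theorem~\ref{thm:base-change}, its normalized Frobenius base change has negative canonical degree.
  The pullback of $N$ to that curve is then trivial, so $N^3\simeq\cO_\Gamma$ by Lemma~\ref{lem:frobenius}(2).
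  Hence $N$ is trivial, a contradiction.
  Therefore $\Gamma$ is smooth, and $\Omega_{\Gamma/k_1}\simeq\cO_\Gamma$.

  What follows is a condensed form of the argument of \cite[Lemma~4.4]{CWZ26}.
  Near $\Gamma$, the morphism $\mu$ is an isomorphism and $C=\Gamma$.
  By Lemma~\ref{lem:frobenius}(3), some $\partial_i$ induces there a nonzero derivation
  \[
    \delta\colon\cO_S\longrightarrow\cO_S(\Gamma)\longrightarrow N.
  \]
  Its restriction to the ideal $\cO_S(-\Gamma)$ is $\cO_S$-linear.
  If this restriction is nonzero, it induces a nonzero map $N^{-1}\to N$.
  Otherwise $\delta$ is a derivation $\cO_\Gamma\to N$.
  Then either $\delta(a)$ is a nonzero section of $N$ for some $a\in k_1$, or $\delta$ induces a nonzero map $\cO_\Gamma\simeq\Omega_{\Gamma/k_1}\to N$.
  In every case $N^2$ has a nonzero section, so it is trivial.
\end{proof}

\section{Large characteristic and the proof of the main theorem}\label{sec:large}
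\subsection{The divisor \texorpdfstring{$C$}{C} in characteristic \texorpdfstring{$p\ge7$}{p >= 7}}
We keep the notation of Subsection~\ref{sec:setup}.
Step~1 of the next proof follows Wang and Zhang \cite[\S1.3]{WZ26}, who go on to analyze the configuration of the exceptional curves and the fibers.
Steps~2 and~3 replace that analysis.

\begin{proposition}\label{prop:rigid}
  If $p\ge7$, then $C$ does not move.
\end{proposition}
\begin{proof}
  Suppose that $C$ moves.
  By Proposition~\ref{prop:del-pezzo}, we are in the ruled case.

  \smallskip\noindent\textbf{Step 1: Two small integers.}
  Only finitely many fibers of $f$ are reducible. Choose $G$ in $(*)$ contained in none of them.
  Since $p-1>2$, equation \eqref{eq:degree-two} shows that $G$ is vertical, so it is the support of a fiber.
  Thus $G$ is nef, $G^2=0$, and $K_S\cdot G<0$.
  Lemma~\ref{lem:curve} gives $K_S\cdot G=-2h$, where $h:=h^0(G)$.
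  As $k_1$ is separably closed, $h$ is a power of $p$. In particular, $h$ is odd.

  Let $E$ be a horizontal component of $\Delta$.
  Its coefficient is at most $2<p-1$, so $E$ is $\mu$-exceptional.
  It meets $G$, so $E\cdot G$ is a positive multiple of both $h$ and $h^0(E)$.

  The divisors $D:=pG^*$ and $p\mu^*C$ are integral, so Lemma~\ref{lem:curve} allows us to write
  \[
    D\cdot G=hx,\qquad p\mu^*C\cdot G=hy,\qquad x,y\in\mathbb Z.
  \]
  We have $x>0$ because $G^*$ contains $E$, and $x\le y$ by $(*)$.
  Moreover,
  \begin{equation}\label{eq:budget}
    2h=\Delta\cdot G=\Xi\cdot G+\frac{p-1}{p}\,hy,
  \end{equation}
  so $y\le2p/(p-1)<3$.
  Hence $1\le x\le y\le2$.

  \smallskip\noindent\textbf{Step 2: Parity.}
  Both $D$ and $\mu^*C$ are orthogonal to the $\mu$-exceptional curves. Therefore
  \[
    D^2=phx,\qquad K_S\cdot D=-\Delta\cdot D=-(p-1)hy.
  \]
  By Riemann--Roch, $D^2+K_S\cdot D$ is even.
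  Since $p$ and $h$ are odd, $x$ is even, and so $x=y=2$.
  Using \eqref{eq:budget}, we find that $\Xi\cdot G=(G^*-G)\cdot G=2h/p$.
  The effective $\mathbb Q$-divisor $\Theta:=\Xi+2(G^*-G)$ thus satisfies $\Theta\cdot G=6h/p$.

  \smallskip\noindent\textbf{Step 3: Adjunction on $E$.}
  The divisor $K_S+2G+\Theta=\mu^*(K_{X_1}+2\mu_*G)$ has degree zero on $E$. Hence
  \[
    (E-\Theta)\cdot E=\deg\omega_E+2\,G\cdot E\ge-2h^0(E)+2h^0(E)=0.
  \]
  Let $\theta$ be the coefficient of $E$ in $\Theta$.
  The left-hand side is at most $(1-\theta)E^2$, and $E^2<0$, so $\theta\ge1$.
  Therefore
  \[
    6h/p=\Theta\cdot G\ge E\cdot G\ge h,
  \]
  which contradicts $p\ge7$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proposition}\label{prop:bounds}
  Let $X$ be as in Theorem~\ref{thm:main} and geometrically non-normal.
  \begin{enumerate}[label=\textup{(\arabic*)}]
    \item If $p=2$, then $4K_X\sim0$ or $6K_X\sim0$.
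    \item If $p\in\{3,5\}$, then $2pK_X\sim0$.
    \item If $p\ge7$, then $2K_X\sim0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:frobenius}, we have $pnK_X\sim0$, and even $nK_X\sim0$ if $C$ does not move.
  Propositions~\ref{prop:del-pezzo} and~\ref{prop:ruled} give $n\le3$, which proves (1).
  For odd $p$, they give $n\le2$ unless $n=p=3$ and $C$ does not move; in that case $3K_X\sim0$.
  This proves (2), and (3) follows from Proposition~\ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:six}]
  Case (A) is contained in Proposition~\ref{prop:geometric}.
  In Case (B), that proposition gives $p\le3$, and the bounds follow from Proposition~\ref{prop:bounds}.
  In Case (C), $\ord(K_X)$ is a power of $p$ by Proposition~\ref{prop:geometric}.
  By Proposition~\ref{prop:bounds}, it divides $4$ if $p=2$, divides $p$ if $p\in\{3,5\}$, and equals $1$ if $p\ge7$.
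  In every case $\ord(K_X)$ divides $4$, $5$ or $6$, which proves the corollary.
\end{proof}

\end{document}
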